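\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Da}{\Delta_{\fa}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The quantum geodesic transform at infinite time]{Strong convergence and sharp rates for the quantum geodesic transform on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/K$ be a symmetric space of noncompact type. The quantum geodesic transform (QGT) of Ferreira, Hilgert, Mour\~ao and Nunes is a unitary lift of the geodesic flow to the quantizations of $T^*(G/K)$. They showed that a regularized version of it tends to the Fourier--Helgason (FH) transform, up to phases, locally uniformly and for Schwartz functions.

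We remove the regularization. The QGT itself converges strongly on all of $L^2(G/K)$, and the limit is unchanged if the geodesic flow is replaced by the flow of another convex invariant Hamiltonian.

We then find the exact rate, in every rank. On the space $L^2$ with weight $(1+|x|)^s$, the distance from the QGT to its limit is of order $t^{-\min(s,2)/2}$ for every $s\ge0$, and no nonzero state converges faster than $1/t$. For Schwartz functions the convergence is locally uniform up to the walls of the Weyl chamber. On $L^2(G/K)$, both norm convergence and almost everywhere convergence fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The cotangent bundle of a noncompact symmetric space $X=G/K$ carries two natural invariant real polarizations. The vertical one, $\Pm_0$, has $L^2(X)$ as its space of states. The Fourier polarization $\Pm_F$ of Lisiecki \cite{Li87} has leaf space $\fa_+\times B$, where $B=K/M$, and its states form the target of the FH transform $f\mapsto\tilde f$.

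Ferreira, Hilgert, Mour\~ao and Nunes \cite{FHMN} showed that the polarizations $\Pm_t$, obtained by moving $\Pm_0$ along the geodesic flow, tend to $\Pm_F$. They lifted the flow to unitary maps $U_t$, the QGT. They then introduced operators $U_t^\epsilon$, in which the spectral parameter of the plane waves is shifted into the complex domain, and proved \cite[Thm.~B]{FHMN} that
\[
\lim_{\epsilon\to0}\lim_{t\to\infty}U_t^\epsilon f=\mathrm{const}\cdot \mathrm Uf\qquad(f\in\mathcal S(X))
\]
in the compact-open topology on the regular set. Here $\mathrm U$ is the FH transform multiplied by explicit phases. This theorem does not say whether the unitary maps $U_t$ converge, and it gives neither Hilbert space convergence nor a rate. We settle these three points.

Polarized states are determined by their restrictions to a cotangent fiber (Section \ref{s:qgt}). After restriction, $U_t$ and $e^{-i\pi r/4}\mathrm U$ become the unitary maps from $L^2(X)$ to $\KK=L^2(\fa_+\times B,d\lambda\,db)$ given by
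\begin{align}
V_tf(\lambda,kM)&=t^{r/2}\delta(t\lambda)^{1/2}e^{-it|\lambda|^2/2}\,(e^{-itQ}f)(ke^{t\lambda}),\label{e:Vt}\\
V_\infty f(\lambda,b)&=e^{-i\pi r/4}\,c(-\lambda)^{-1}\tilde f(\lambda,b).\label{e:Vinf}
\end{align}
Here $r$ is the rank, $Q=-\frac12(\Delta+|\rho|^2)$, $\delta$ is the polar density and $c$ is the Harish-Chandra function. Our first result is the following.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{t:strong}, in Section \ref{s:strong}) For every $f\in L^2(X)$ one has $V_tf\to V_\infty f$ in $\KK$. The same limit is obtained from every admissible convex invariant Hamiltonian.
\medskip

Our main result gives the exact speed of this convergence. Let $L^2_s(X)$ be the space with norm $\|f\|_s=\|(1+|x|)^sf\|_{L^2}$, and let $\Da$ be the flat Laplacian in $\lambda$.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{t:rate}, in Section \ref{s:rate}) For every $s\ge0$ and all large $t$,
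\[
\|V_t-V_\infty\|_{L^2_s(X)\to\KK}\asymp t^{-\min(s,2)/2}.
\]
For $f\in L^2_2(X)$ one has $t(V_t-V_\infty)f\to-\frac i2\Da V_\infty f$ in $\KK$. For every nonzero $f\in L^2(X)$ one has $\liminf_{t\to\infty}t\|(V_t-V_\infty)f\|>0$.
\medskip

There is no assumption of smoothness, $K$-finiteness or spectral localization, and the norm is taken over the whole chamber. Finally, we return to the topology of \cite{FHMN}.

\medskip
\noindent{\bf Theorem C} (Theorem \ref{t:point} and Proposition \ref{p:ae}, in Section \ref{s:point}) For $f\in\mathcal S(X)$ one has $V_tf-V_\infty f=O(1/t)$ uniformly on compact subsets of $\overline{\fa_+}\times B$, and there is a complete expansion in powers of $1/t$ on $\fa_+\times B$. For some $f\in L^2(X)$, almost everywhere convergence fails.
\medskip

We do not determine the least weight $s$ that guarantees almost everywhere convergence.

In Euclidean space, Theorem A is the classical far-field formula for the free Schr\"odinger group \cite[Thm.~IX.31]{RS75}. Radial solutions on three-dimensional hyperbolic space were treated by Banica, Carles and Staffilani \cite[App.~B]{BCS08}. Ito and Skibsted \cite{IS13} proved strong convergence for the same kind of comparison dynamics on a class of manifolds of subexponential volume growth, which excludes $X$. On $X$, scattering was studied by Semenov-Tian-Shansky \cite{Se76} for wave equations, and by Kaizuka \cite{Ka19} from the stationary point of view; Theorem A is a time-dependent counterpart of the latter theory. The Schr\"odinger kernel in higher rank was estimated in \cite{AMPVZ}, with a polynomial loss that is too large at distances of order $t$. We know of no earlier version of Theorem B on these spaces.

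We borrow two techniques from the study of the heat equation: the use of the Harish-Chandra series in the kernel \cite{AJ99}, and the comparison of Cartan and Iwasawa projections \cite{APZ23}. Two further points are needed for Theorem B. First, we compare the projections one simple root at a time, which makes the error uniform at high frequency (Proposition \ref{p:comp}). Second, we control the region near the walls by unitarity alone. This is possible because a Weyl symmetry forces the flat model to conserve mass in the chamber to third order (Lemma \ref{l:mass}).

\section{Preliminaries}

\subsection{Notation}
$G$ is a connected noncompact semisimple Lie group with finite center and Iwasawa decomposition $G=KAN$. We put $X=G/K$, $x_o=eK$, $B=K/M$ and $r=\dim\fa$. Functions on $X$ are also viewed as functions on $G$.

We identify $\fa^*$ with $\fa$ by the Killing form, which we extend complex-bilinearly. The positive chamber is $\fa_+$ and the Weyl group is $W$. The positive restricted roots $\alpha\in\Sigma^+$ have multiplicities $m_\alpha$ and weighted half-sum $\rho$. The indivisible ones form $\Sigma_0^+$, and the simple ones are $\alpha_1,\dots,\alpha_r$.

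We write $g\in Ke^{H(g)}N$ and $g\in Ke^{g^+}K$ with $g^+\in\overline{\fa_+}$. Then $|H(g)|\le|g|:=|g^+|$. We put $A(gK,kM)=-H(g^{-1}k)$.

For $Y\in\fa_{\mathbb C}$ let $z(Y)=(e^{-\alpha_j(Y)})_{j}$. Let $z^\mu=\prod z_j^{n_j}$ for $\mu=\sum n_j\alpha_j$, and let $\|z\|=\max|z_j|$. Set
\[
\delta(Y)=\prod_{\alpha\in\Sigma^+}(2\sinh\alpha(Y))^{m_\alpha}=e^{2\rho(Y)}\delta_0(z(Y))^2,\qquad
\delta_0(z)=\prod_{\alpha\in\Sigma^+}(1-z^{2\alpha})^{m_\alpha/2}.
\]

Measures are normalized as in \cite[\S II.3.1]{He08} and \cite{FHMN}. Thus $dk$ and $db$ have mass one, the measure on $\fa$ is $(2\pi)^{-r/2}$ times Lebesgue measure, and $dx=\delta(Y)\,dY\,db$ in polar coordinates \cite[\S2.4]{GV88}.

For $E\subset\fa$, $\|\cdot\|_E$ is the norm of $L^2(E\times B)$. The subscript $+$ stands for $E=\fa_+$. We put
\[
\Omega_\ell=\{\lambda:\alpha_j(\lambda)\ge\ell\text{ for all }j\},\qquad\Omega_\ell^c=\fa_+\setminus\Omega_\ell,\qquad T_\epsilon=\{\lambda\in\fa_{\mathbb C}:|\im\lambda|<\epsilon\}.
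\]
The constants $C$ and $D$ may change from line to line. Unless stated otherwise, they depend only on $X$ and on exponents or orders of differentiation. The number $\epsilon_0\in(0,1)$ is sufficiently small and depends only on $X$.

\subsection{The Fourier--Helgason transform}
The transform is
\[
\tilde f(\lambda,kM)=\int_Gf(y)\,e^{(i\lambda-\rho)(H(y^{-1}k))}\,dy.
\]
When this integral converges for all $\lambda\in\fa$, we use \eqref{e:Vinf} to define $V_\infty f$ on all of $\fa\times B$. We need the following standard facts.

\smallskip
(F1) \cite[\S III.1]{He08}. The map $V_\infty:L^2(X)\to\KK$ is unitary. For $f\in C_c^\infty(X)$, the function $\|V_\infty f(\lambda,\cdot)\|_{L^2(B)}$ on $\fa$ is $W$-invariant. For each $\lambda\in\fa$, the functions $\tilde f(\lambda,\cdot)$ with $f\in C_c^\infty(X)$ are dense in $L^2(B)$.

\smallskip
(F2) By the Gindikin--Karpelevich formula \cite[Thm.~IV.6.14]{He84} and Stirling's formula, $c(-\lambda)^{-1}=\varpi(\lambda)\gamma(\lambda)$. Here $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\alpha(\lambda)$, and $\gamma$ is holomorphic on $T_{2\epsilon_0}$, where
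\[
|\gamma(\lambda)|\asymp\frac{P(\lambda)}{\prod_{\Sigma_0^+}(1+|\alpha(\re\lambda)|)},\qquad
P(\lambda):=\prod_{\alpha\in\Sigma_0^+}(1+|\alpha(\re\lambda)|)^{(m_\alpha+m_{2\alpha})/2}.
\]
In particular, for every $j$ and every $t\ge1$,
\begin{equation}\label{e:c}
|c(-\lambda)|^{-1}\le CP(\lambda)\min(1,|\alpha_j(\lambda)|)\ \text{ on }T_{2\epsilon_0},\qquad P\le Ct^D|c|^{-1}\ \text{ on }\Omega_{1/t}.
\end{equation}

(F3) \cite[\S\S IV.5, IV.7]{He84}. For $m\in\mathcal S(\fa)^W$, multiplying $\tilde f$ by $m$ amounts to replacing $f$ by $x\mapsto\int_Gf(y)k_m(y^{-1}x)\,dy$, where $k_m=|W|^{-1}\int_\fa m(\lambda)\varphi_\lambda|c(\lambda)|^{-2}d\lambda$. For $Z\in\fa_+$ and regular $\lambda\in\fa$, the spherical function is
\[
\varphi_\lambda(e^Z)=\sum_{w\in W}c(w\lambda)e^{(iw\lambda-\rho)(Z)}\,\Gamma(w\lambda,z(Z)),
\]
where $\Gamma(\lambda,z)=\sum_\mu\Gamma_\mu(\lambda)z^\mu$ and $\Gamma_0=1$. Hence
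\begin{equation}\label{e:km}
k_m(e^Z)=e^{-\rho(Z)}\int_\fa m(\lambda)e^{i\ip\lambda Z}\,\Gamma(\lambda,z(Z))\,c(-\lambda)^{-1}d\lambda.
\end{equation}

(F4) \cite[Thm.~IV.7.1]{He84}. The FH transforms of the smooth $K$-invariant functions supported in $\{|x|\le R\}$ are exactly the Euclidean Fourier transforms of the smooth $W$-invariant functions supported in $\{|Y|\le R\}$.

\smallskip
The Schwartz space $\mathcal S(X)$ consists of the functions whose derivatives by invariant vector fields on $G$ are $O((1+|x|)^{-n}\varphi_0(x))$ for all $n$. Put
\[
\mathcal N_n(f)=\sup_{b\in B}\int_X|f(x)|(1+|x|)^ne^{\rho(A(x,b))}dx.
\]
These are continuous seminorms on $\mathcal S(X)$. Indeed, against a $K$-invariant majorant of $|f|$ the exponential may be replaced by its average $\varphi_0$, and $\varphi_0^2(1+|x|)^{-D}$ is integrable for large $D$. Applying this to the functions $Q^nf$, we see that $V_\infty f(\cdot,b)$ stays in a bounded subset of $\mathcal S(\fa)$.

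\subsection{The quantum geodesic transform on a cotangent fiber}\label{s:qgt}
Call a real function $h\in C^\infty(\fa_+)$ \emph{admissible} if its Hessian $h''$ is positive definite and $\nabla h(\fa_+)=\fa_+$. Examples are $|\lambda|^p/p$ with $p>1$. Convex Hamiltonians were used in the compact case in \cite{BFHMN}.

The regular points of $T^*X$ are the classes $[g,\lambda]$ with $gM\in G/M$ and $\lambda\in\fa_+$. The flow of $h$ is $[g,\lambda]\mapsto[ge^{t\nabla h(\lambda)},\lambda]$. The leaves of the transported polarization $\Pm_t$ are the fibers of $p_t[g,\lambda]=ge^{t\nabla h(\lambda)}x_o$. Let $Q(h)$ be the operator that multiplies $\tilde f$ by $h(\lambda)$. The QGT is
\[
U_t^h\big(f|dx|^{1/2}\big)=e^{it(h(\lambda)-\ip\lambda{\nabla h(\lambda)})}\,p_t^*\big(e^{-itQ(h)}f\,|dx|^{1/2}\big),
\]
where the phase and the pull-back together form the prequantum flow. For $h=|\lambda|^2/2$ one has $Q(h)=Q$, and $U_t^h$ is the transform $U_t$ of \cite[\S5.1]{FHMN}. Their limit transform is
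\[
\mathrm U\big(f|dx|^{1/2}\big)=c(-\lambda)^{-1}\tilde f(\lambda,b)\,e^{i\lambda(A(x,b))}|d\lambda\,db|^{1/2},\qquad x=gx_o,\quad b=g\cdot eM.
\]
We use half-densities. With the oriented half-forms of \cite{FHMN}, the limit acquires the constant factor $(-1)^{(\dim N)/2}$.

Parametrize the regular part of $T^*_{gx_o}X$ by $(\lambda,kM)\mapsto[gk,\lambda]$. For $t>0$, the map $p_t$ sends this set diffeomorphically onto an open subset of $X$ of full measure. This set also meets each leaf of $\Pm_F$ exactly once. Restriction to it therefore identifies the state spaces of all the $\Pm_t$, $t>0$, and of $\Pm_F$ unitarily with $\KK$.

Put $f^g=f(g\,\cdot)$. By the polar formula, $U_t^hf$ restricts to $V_t^hf^g$, where
\[
V_t^hf(\lambda,kM)=\big(t^r\det h''(\lambda)\,\delta(t\nabla h(\lambda))\big)^{1/2}e^{it(h(\lambda)-\ip\lambda{\nabla h(\lambda)})}(e^{-itQ(h)}f)(ke^{t\nabla h(\lambda)}).
\]
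This operator is unitary, and for $h=|\lambda|^2/2$ it is \eqref{e:Vt}. Likewise $e^{-i\pi r/4}\mathrm Uf$ restricts to $V_\infty f^g$. This follows from the standard identities
\[
\widetilde{f^g}(\lambda,b')=e^{(i\lambda-\rho)(A(gx_o,gb'))}\tilde f(\lambda,gb'),\qquad d(gb')=e^{-2\rho(A(gx_o,gb'))}db'.
\]

\section{Analytic results}

\subsection{Cartan and Iwasawa projections}
For $g\in G$ and $Y\in\overline{\fa_+}$, define $\EE=\EE(g,Y)=\sum_j\EE_j\alpha_j$ by
\[
(ge^Y)^+=Y+H(g)+\EE.
\]
The point of the next lemma is that $\EE_j$ is controlled by the single root $\alpha_j$.

\begin{lemma}\label{l:cartan}
{\rm(i)} One has $0\le\EE_j\le C\min\big(|g|,e^{C|g|-\alpha_j(Y)}\big)$. Consequently $\alpha_j(Y)\EE_j\le C(1+|g|)^2$.

{\rm(ii)} Let $C_0$ be a sufficiently large constant, let $R\ge\max(1,|g|)$, and put $\varrho=e^{-C_0R}$. As functions of $\xi\in\fk$ and $z=z(Y)$, both $H(ge^\xi)$ and $\EE(ge^\xi,Y)$ extend holomorphically to $\{|\xi|<\varrho,\ \|z\|<\varrho\}\subset\fk_{\mathbb C}\times\mathbb C^r$. On this set,
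\[
|H(ge^\xi)-H(g)|+|\EE|\le1,\qquad|\EE_j|\le|z_j|/\varrho.
\]
\end{lemma}

\begin{proof}
Fix $j$. By \cite[Thm.~V.4.1]{He84} there is a finite-dimensional irreducible spherical representation $\pi$ of $G$ whose highest restricted weight $\nu\neq0$ is orthogonal to all $\alpha_i$ with $i\ne j$. The weight space of $\nu$ is a line. Choose an inner product for which $\pi(K)$ is unitary and $\pi(A)$ is self-adjoint. Let $e_\nu$ be a unit vector in that line and $\Pi$ the orthogonal projection onto it. Then
\[
\|\pi(g)\|=e^{\nu(g^+)},\qquad\|\pi(g)e_\nu\|=e^{\nu(H(g))},\qquad\|\pi(g)^{\pm1}\|\le e^{C|g|}.
\]
Every other weight has the form $\nu-\mu$, where $\mu$ is a sum of simple roots. This sum contains $\alpha_j$, since otherwise $|\nu-\mu|>|\nu|$. Hence $e^{-\nu(Y)}\pi(e^Y)=\Lambda(z)$ is diagonal with monomial entries, and $\|\Lambda(z)-\Pi\|\le|z_j|$ for $\|z\|\le1$.

Put $\mathsf B=\pi(g)^*\pi(g)$. Then $e^{2\nu(\EE)}=e^{2\nu(\alpha_j)\EE_j}$ is the largest eigenvalue of
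\[
\mathsf T=\frac{\Lambda(z)\mathsf B\Lambda(z)}{(\mathsf Be_\nu,e_\nu)}=\Pi+O(e^{C|g|}|z_j|).
\]
Since $(\mathsf Te_\nu,e_\nu)=1$ and $\|\mathsf T\|\le e^{C|g|}$, the first claim in (i) follows. For the second claim, distinguish whether $\alpha_j(Y)\le2C|g|$ or not.

For (ii), replace $\mathsf B$ by $e^{-d\pi(\xi)}\mathsf Be^{d\pi(\xi)}$, which is holomorphic in $\xi$. This multiplies $(\mathsf Be_\nu,e_\nu)$ by $1+O(e^{CR}|\xi|)$, and we still have $\mathsf T=\Pi+O(e^{CR}|z_j|)$. For large $C_0$, the matrix $\mathsf T$ therefore has exactly one eigenvalue near $1$. This eigenvalue is simple, holomorphic in $(\xi,z)$, and equal to $1+O(e^{CR}|z_j|)$. Now take logarithms, and use that the $r$ weights $\nu$ form a basis of $\fa$.
\end{proof}

\subsection{The Schr\"odinger kernel}
We begin with a form of Gangolli's estimate \cite{Ga71}.

\begin{lemma}\label{l:gamma}
$\Gamma$ is holomorphic on $T_{2\epsilon_0}\times\{\|z\|<1\}$, and $|\Gamma(\lambda,z)|\le C(1-\|z\|)^{-D}$ there.
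\end{lemma}

\begin{proof}
Conjugation by $\delta^{1/2}$ turns the radial part of $\Delta+|\rho|^2$ into $\Da-\sum_{\Sigma^+}d_\alpha\sinh^{-2}\alpha$, with constants $d_\alpha$ \cite[Part I, Thm.~2.1.1]{HS94}. So the coefficients of $\delta_0\Gamma=\sum a_\mu z^\mu$ satisfy $a_0=1$ and
\[
\ip\mu{\mu-2i\lambda}\,a_\mu=4\sum_{\alpha\in\Sigma^+}\sum_{k\ge1}kd_\alpha\,a_{\mu-2k\alpha}.
\]
On $T_{2\epsilon_0}$ the factor on the left has modulus at least $|\mu|^2/2$. Let $b_n$ be the sum of the $|a_\mu|$ over all $\mu$ of height $n$. Then $n^2b_n\le Cn\sum_{l<n}b_l$, and so
\[
\sum_{l\le n}b_l\le\prod_{l=1}^n(1+C/l)\le(n+1)^{C+1}.
\]
Finally, $|\delta_0(z)|\ge(1-\|z\|)^D$.
\end{proof}

Let $S_\tau=e^{-i\tau\Da/2}$, acting in the variable $\lambda$. We shall use
\begin{align}
S_\tau u(\lambda)&=e^{i\pi r/4}\int_\fa e^{-i|\xi|^2/2}u(\lambda+\sqrt\tau\,\xi)\,d\xi,\label{e:S}\\
S_\tau(e^{i\ip\cdot Y}u)(\lambda)&=e^{i\ip\lambda Y+i\tau|Y|^2/2}(S_\tau u)(\lambda+\tau Y).\label{e:gal}
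\end{align}

To make all integrals converge absolutely, we fix $\eta\in(0,1]$ and put
\[
f_\eta=e^{-2\eta Q}f,\qquad\beta(\lambda)=e^{-\eta\ip\lambda\lambda}c(-\lambda)^{-1},\qquad\Psi_t(\cdot,z)=S_{1/t}\big(\beta\,\Gamma(\cdot,z)\big).
\]
\emph{No constant below depends on $\eta$.} For $f\in\mathcal S(X)$ we have $f_\eta\to f$ in every Sobolev space as $\eta\to0$. For such $f$, our pointwise and $L^2$ estimates therefore pass to the limit $\eta=0$.

Let $s_t$ be the kernel of $e^{-(it+2\eta)Q}$, and define $\sigma_t$ on $\overline{\fa_+}$ by
\begin{equation}\label{e:sigma}
s_t(e^Z)=e^{-i\pi r/4}\,t^{-r/2}e^{-\rho(Z)+i\ip ZZ/2t}\,\sigma_t(Z).
\end{equation}
Completing the square in \eqref{e:km} and using \eqref{e:S}, we get
\begin{equation}\label{e:sigmaPsi}
\sigma_t(Z)=\Psi_t(Z/t,z(Z))\qquad(Z\in\fa_+).
\end{equation}

\begin{lemma}\label{l:Psi}
For $t\ge1$, the function $\Psi_t$ is holomorphic on $T_{\epsilon_0}\times\{\|z\|<1\}$, and there
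\[
|\Psi_t(\lambda,z)-\beta(\lambda)\Gamma(\lambda,z)|\le Ct^{-1}P(\lambda)(1-\|z\|)^{-D}.
\]
\end{lemma}

\begin{proof}
Holomorphy is clear from \eqref{e:S}. By Lemma \ref{l:gamma}, \eqref{e:c} and Cauchy's estimates, each $\lambda$-derivative of $u=\beta\Gamma(\cdot,z)$ is $O(P(1-\|z\|)^{-D})$ on $T_{\epsilon_0}$.

In the integral \eqref{e:S} for $S_\tau\Da u$, integrate by parts repeatedly with the operator $(1+|\xi|^2)^{-1}(1+i\xi\cdot\nabla_\xi)$, which fixes $e^{-i|\xi|^2/2}$. Since $P(\lambda+\xi)\le CP(\lambda)(1+|\xi|)^D$, we obtain $|S_\tau\Da u|\le CP(1-\|z\|)^{-D}$ for $0<\tau\le1$. Now integrate $\partial_\tau S_\tau u=-\frac i2S_\tau\Da u$ from $0$ to $1/t$.
\end{proof}

The next lemma is needed only for Theorem \ref{t:point}.

\begin{lemma}\label{l:kernel}
For $t\ge1$ and all $Z\in\overline{\fa_+}$, one has
\[
|\sigma_t(Z)-\beta(Z/t)|\le Ct^{-1}(1+|Z|/t)^D.
\]
\end{lemma}

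\begin{proof}
Suppose first that $Z\in\Omega_1$. Then $|\Gamma(Z/t,z(Z))-1|\le C\sum_je^{-\alpha_j(Z)}$, while $|\beta(Z/t)|\le CP(Z/t)\alpha_j(Z)/t$ for each $j$. So the claim follows from \eqref{e:sigmaPsi} and Lemma \ref{l:Psi}.

Now let $\alpha_j(Z)<1$ for some $j$. Then $\beta(Z/t)=O(P(Z/t)/t)$, and it remains to bound $\sigma_t(Z)$. We do this by subharmonicity. In the formula
\[
\varphi_\lambda(e^{Y'+Y})=\int_Ke^{(i\lambda-\rho)(H(e^{Y'}e^Yk))}dk
\]
we have $H(e^{Y'}e^Yk)=H(e^{Y'}k')+H(e^Yk)$, where $k'$ is the $K$-component of $e^Yk$. The map $Y'\mapsto H(e^{Y'}k')$ is holomorphic and bounded on a complex ball independent of $k'$. So $\varphi_\lambda\circ\exp$ extends to $T_{\epsilon_0}$, with bounds $O(e^{C|\lambda|})$ on compact sets. Because of the Gaussian factor, $s_t\circ\exp$ is then holomorphic and $W$-invariant on $T_{\epsilon_0}$. Formulas \eqref{e:sigma} and \eqref{e:sigmaPsi} persist at the points of $T_{\epsilon_0}$ with real part in $\fa_+$.

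Fix a unit vector $v\in\fa_+$ and put $\epsilon'=\frac12\epsilon_0(1+|Z|/t)^{-1}$. For all but finitely many $\zeta\in\mathbb C$ with $|\zeta|=\epsilon'$, some $Z'\in W(Z+\zeta v)$ has real part in $\fa_+$. The projection of $\fa$ onto the closed chamber is $1$-Lipschitz, so $|Z'-Z|\le2\epsilon'$. Hence $|e^{i\ip{Z'}{Z'}/2t}|\le C$ and $|\alpha_j(Z')|\le C$. Lemmas \ref{l:gamma} and \ref{l:Psi} and \eqref{e:c} give
\[
|s_t(e^{Z+\zeta v})|\le Ct^{-r/2-1}e^{-\rho(Z)}P(Z/t)\prod_{\alpha\in\Sigma^+}\min\big(1,|\alpha(Z)+\alpha(v)\re\zeta|\big)^{-D}.
\]
The mean of the logarithm of the product over the circle $|\zeta|=\epsilon'$ is at most $C+C\log(1/\epsilon')$, uniformly in $Z$. Since $\log|s_t(e^{Z+\zeta v})|$ is subharmonic in $\zeta$, the lemma follows.
\end{proof}

\subsection{Comparison with the flat evolution}
Let $f$ be a Schwartz function or a compactly supported $L^2$ function. For $\lambda\in\overline{\fa_+}$, $k\in K$ and $y\in G$, write
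\[
H=H(y^{-1}k),\qquad\EE=\EE(y^{-1}k,t\lambda),\qquad Z=t\lambda+H+\EE.
\]
Inserting \eqref{e:sigma} in \eqref{e:Vt}, we obtain the exact formula
\begin{gather}
e^{i\pi r/4}V_tf_\eta(\lambda,kM)=\int_Gf(y)e^{(i\lambda-\rho)(H)}\,\Theta\,\sigma_t(Z)\,dy,\label{e:exact}\\
\Theta=\delta_0(z(t\lambda))\,e^{(i\lambda-\rho)(\EE)+i|H+\EE|^2/2t}.\notag
\end{gather}
On the other hand, \eqref{e:gal} gives
\begin{equation}\label{e:model}
e^{i\pi r/4}S_{1/t}V_\infty f_\eta(\lambda,kM)=\int_Gf(y)e^{(i\lambda-\rho)(H)}e^{i|H|^2/2t}\,\Psi_t(\lambda+H/t,0)\,dy.
\end{equation}

\begin{proposition}\label{p:comp}
There is a constant $C_1\ge1$ with the following property. Let $f\in L^2(X)$ be supported in $\{|x|\le R\}$, where $R\ge1$, and let $t,L\ge C_1R$. Then $E=V_tf_\eta-S_{1/t}V_\infty f_\eta$ satisfies
\[
|E|\le Ce^{-L/4}P\,\|f\|\ \text{ on }\Omega_{L/t}\times B,\qquad\|E\|_{\Omega_{L/t}}\le Ct^De^{-L/4}\|f\|.
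\]
\end{proposition}

\begin{proof}
We separate the variables in \eqref{e:exact} so that the Plancherel theorem can be applied.

\emph{Step 1: removing $\Psi_t$ from the integral.} By Cauchy's formula,
\[
\Psi_t(\lambda+\zeta,z')=\int\Psi_t(\lambda+\omega',\omega'')\,\kappa_\omega(\zeta,z')\,d\omega.
\]
Here $\omega=(\omega',\omega'')$ runs over the torus $|\omega'_i|=\epsilon_0/2r$, $|\omega''_i|=1/2$, with its probability measure. The Cauchy kernels $\kappa_\omega$ are holomorphic and uniformly bounded for $|\zeta|\le\epsilon_0/4r$ and $\|z'\|\le1/4$. By Lemmas \ref{l:gamma} and \ref{l:Psi}, $|\Psi_t(\lambda+\omega',\omega'')|\le CP(\lambda)$.

\emph{Step 2: the remaining amplitude.} Let $|g|\le R$, and let $\varrho=e^{-C_0R}$ be as in Lemma \ref{l:cartan}. For $q=(z,p)\in\mathbb C^{2r}$ with $\|q\|<\varrho$, put $Y=H(g)+\EE$, where $\EE$ is viewed as a function of $(g,z)$, and define
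\[
a_\omega(g;q)=\delta_0(z)\exp\Big(i\sum_jp_j\frac{\EE_j}{z_j}-\rho(\EE)+\frac{i\ip YY}{2t}\Big)\,\kappa_\omega\Big(\frac Yt,\big(z_je^{-\alpha_j(Y)}\big)_j\Big).
\]
If $C_0$ and $C_1$ are large, Lemma \ref{l:cartan}(ii) shows that $(\xi,q)\mapsto a_\omega(ge^\xi;q)$ is holomorphic and bounded by $C$ for $|\xi|,\|q\|<\varrho$. Indeed, on this set $|Y|\le2R$, $|\im Y|\le1$ and $|p_j\EE_j/z_j|\le1$.

Expand $a_\omega(g;q)=\sum_na_{\omega,n}(g)q^n$, and fix an integer $d>\frac12\dim K$. By Cauchy's estimates, for $|y|\le R$,
\begin{equation}\label{e:an}
\|k\mapsto a_{\omega,n}(y^{-1}k)\|_{C^d(K)}\le C\varrho^{-|n|-d}.
\end{equation}
The functions $a_{\omega,n}$ are left $K$-invariant and do not depend on $\lambda$.

For $\lambda\in\Omega_{L/t}$, let $q(\lambda)$ be given by $z_j=e^{-t\alpha_j(\lambda)}$ and $p_j=\alpha_j(\lambda)z_j$. Then
\[
\|q(\lambda)\|\le e^{-L/2}\le\varrho/2,\qquad\sum_jp_j\EE_j/z_j=\lambda(\EE).
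\]
This bound holds however large $\lambda$ is. Moreover $\|z(Z)\|\le1/4$, so \eqref{e:sigmaPsi} applies. After Step 1, the amplitude in \eqref{e:exact} is $a_\omega(y^{-1}k;q(\lambda))$, and the amplitude in \eqref{e:model} is $a_\omega(y^{-1}k;0)$. Therefore
\begin{equation}\label{e:Esum}
|E(\lambda,kM)|\le CP(\lambda)\sum_{n\ne0}e^{-|n|L/2}\int\sup_{k'\in K}\big|\tilde f_{\omega,n,k'}(\lambda,kM)\big|\,d\omega,
\end{equation}
where $f_{\omega,n,k'}(y)=f(y)\,a_{\omega,n}(y^{-1}k')$.

\emph{Step 3: summation.} By \eqref{e:an} and the Cauchy--Schwarz inequality, the supremum in \eqref{e:Esum} is at most $Ce^{CR}\varrho^{-|n|-d}\|f\|$. For the $L^2$ bound, use the Sobolev embedding $H^d(K)\subset C(K)$ in the variable $k'$, and then apply (F1) to each $k'$-derivative of $f_{\omega,n,k'}$. With \eqref{e:an} this gives
\[
\Big\||c|^{-1}\sup_{k'}|\tilde f_{\omega,n,k'}|\Big\|_+\le C\varrho^{-|n|-d}\|f\|.
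\]
For large $C_1$ we have $e^{CR}\sum_{n\ne0}e^{-|n|L/2}\varrho^{-|n|-d}\le Ce^{-L/4}$. Both estimates follow, the second because $P\le Ct^D|c|^{-1}$ on $\Omega_{L/t}$.
\end{proof}

\subsection{The flat evolution near the walls}
Weighted estimates of the following kind, for the modified Radon transform, are due to Kaizuka \cite{Ka14}. We include a short proof.

\begin{lemma}\label{l:deriv}
If $f\in L^2(X)$ is supported in $\{|x|\le R\}$, with $R\ge1$, then
\[
\|\partial_\lambda^nV_\infty f\|_\fa\le C_nR^{|n|}\|f\|.
\]
Moreover, $\Da V_\infty$ extends to a bounded map $L^2_2(X)\to L^2(\fa\times B)$.
\end{lemma}

\begin{proof}
By density we may assume $f\in C_c^\infty(X)$. Then (F1) gives $\|V_\infty f\|_\fa=|W|^{1/2}\|f\|$. Since $|H(y^{-1}k)|\le R$, the Euclidean Fourier transform of $u=\varpi\tilde f(\cdot,b)$ is supported in $\{|Y|\le R\}$. Hence $\partial^nu=R^{|n|}\,u*\big(R^r\phi_n(R\,\cdot)\big)$, for fixed functions $\phi_n\in\mathcal S(\fa)$.

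By (F2), we have $|\partial^n\gamma|\le C|\gamma|$ and $|\gamma(\lambda)|\le C|\gamma(\lambda-\xi)|(1+|\xi|)^D$ on $\fa$. The first claim now follows from the inequalities of Leibniz and Young.

For the second claim, let $f_0$ be the restriction of $f$ to $\{|x|\le1\}$, and let $f_j$, $j\ge1$, be its restriction to $\{2^{j-1}<|x|\le2^j\}$. Put $F_j=V_\infty f_j$. For $j\le l$, with inner products over $\fa\times B$,
\[
|(\Da F_j,\Da F_l)|=|(\Da^2F_j,F_l)|\le C4^{j-l}\|f_j\|_2\|f_l\|_2.
\]
Summing over $j$ and $l$ gives the bound.
\end{proof}

\begin{lemma}\label{l:mass}
Let $f\in C_c^\infty(X)$ be supported in $\{|x|\le R\}$, with $R\ge1$. Put $F=V_\infty f$ and $\theta=R^2\tau$, where $\tau>0$. Then, for $\ell>0$,
\begin{gather}
\big|\|S_\tau F\|_+^2-\|f\|^2\big|\le C\theta^3\|f\|^2,\label{e:mass}\\
\|S_\tau F\|_{\Omega_\ell^c}\le C\big((R\ell)^{3/2}+\theta(R\ell)^{1/2}+\theta^2\big)\|f\|.\label{e:strip}
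\end{gather}
\end{lemma}

\begin{proof}
The function $F$ is Schwartz in $\lambda$, and it vanishes on the walls by (F2). Let $m(\tau)=\|S_\tau F\|_+^2$. Then $m(0)=\|f\|^2$, and Lemma \ref{l:deriv} gives $|m'''|\le CR^6\|f\|^2$. By Green's formula, $m'(0)=\re(i\|\nabla F\|_+^2)=0$ and
\[
2m''(0)=\|\Da F\|_+^2-\re(\Da^2F,F)_+=\re\int_{\partial\fa_+}(\Da F,\partial_\nu F)_{L^2(B)},
\]
where $\nu$ is the outer normal. At a point $\lambda$ of a wall we have $\Da F=\partial_\nu^2F$ and
\[
\|F(\lambda+s\nu,\cdot)\|^2_{L^2(B)}=s^2\|\partial_\nu F\|^2_{L^2(B)}+s^3\re(\partial_\nu^2F,\partial_\nu F)_{L^2(B)}+O(s^4).
\]
By (F1) the left side is even in $s$. So the cubic coefficient vanishes and $m''(0)=0$. This proves \eqref{e:mass}.

The set $\Omega_\ell^c$ is covered by the slabs $E_j=\{|\alpha_j|<\ell\}$. Integration along normal lines gives $\|u\|_{E_j}^2\le C\ell\|u\|_\fa\|\nabla u\|_\fa$ for Schwartz functions $u$. By Lemma \ref{l:deriv}, therefore,
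\[
\|\partial^nF\|_{E_j}\le C(R\ell)^{1/2}R^{|n|}\|f\|.
\]
Since $F=0$ on $\{\alpha_j=0\}$, we also have $\|F\|_{E_j}\le C\ell\|\nabla F\|_{E_j}\le C(R\ell)^{3/2}\|f\|$. Now \eqref{e:strip} follows from
\begin{equation}\label{e:taylor}
\big\|S_\tau F-F+\tfrac{i\tau}2\Da F\big\|_\fa\le\tau^2\|\Da^2F\|_\fa\le C\theta^2\|f\|.\qedhere
\end{equation}
\end{proof}

\section{The limit $t\to+\infty$ and the Fourier--Helgason transform}

\subsection{Strong convergence}\label{s:strong}

\begin{theorem}\label{t:strong}
Let $h$ be admissible and $f\in L^2(X)$. Then $V_t^hf\to V_\infty f$ in $\KK$. Thus
\[
\lim_{t\to+\infty}U_t^hf=e^{-i\pi r/4}\,\mathrm Uf
\]
in $L^2$ on every fiber $T_x^*X$, locally uniformly in $x\in X$.
\end{theorem}

\begin{proof}
All the operators are unitary, so it suffices to treat a dense set of functions $f$. We take $\tilde f=\chi\tilde u$, with $u\in C_c^\infty(X)$ and $\chi\in C_c^\infty(\fa_+)$. Extend $\chi$ and $h$ by $W$-invariance, and put $m_t=\chi e^{-ith}$. In this proof, constants may depend on $u$, $\chi$, $h$ and $\lambda$.

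By \eqref{e:km} and Lemma \ref{l:gamma}, for $Z\in\Omega_1$,
\[
e^{\rho(Z)}k_{m_t}(e^Z)=J_t(Z)+O(\|z(Z)\|),\qquad J_t(Z)=\int_\fa m_t(\xi)e^{i\ip\xi Z}c(-\xi)^{-1}d\xi.
\]
The functions $J_t$ and $\nabla J_t$ are bounded uniformly in $t$. Fix $\lambda\in\fa_+$ and put $Y=t\nabla h(\lambda)$. By Lemma \ref{l:cartan}(i), $\EE(y^{-1}k,Y)$ is exponentially small in $t$, uniformly for $y$ in the support of $u$. Hence, up to an exponentially small error,
\begin{align*}
e^{\rho(Y)}(e^{-itQ(h)}f)(ke^Y)&=\int_Gu(y)e^{-\rho(H(y^{-1}k))}J_t\big(Y+H(y^{-1}k)\big)\,dy\\
&=\int_\fa e^{it(\ip\xi{\nabla h(\lambda)}-h(\xi))}\chi(\xi)\,\tilde u(\xi,kM)\,c(-\xi)^{-1}d\xi.
\end{align*}
The map $\nabla h$ sends each chamber injectively to itself. So the only critical point of the phase is $\xi=\lambda$, where its Hessian is $-h''(\lambda)$. By the stationary phase formula, the last integral equals
\[
\big(t^r\det h''(\lambda)\big)^{-1/2}e^{it(\ip\lambda{\nabla h(\lambda)}-h(\lambda))}\big(V_\infty f(\lambda,kM)+O(1/t)\big).
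\]
Since $\delta(Y)^{1/2}e^{-\rho(Y)}\to1$, we get $V_t^hf\to V_\infty f$ pointwise. All these functions have norm $\|f\|$, and pointwise convergence together with convergence of the norms implies convergence in $L^2$.

Finally, a strongly convergent family of unitary maps converges uniformly on compact sets. The set of translates $f^g$, with $g$ in a compact subset of $G$, is compact in $L^2(X)$. This gives the local uniformity in $x$.
\end{proof}

\subsection{The exact rate}\label{s:rate}
From now on $h=|\lambda|^2/2$. We put $\mathcal R_t=V_t-V_\infty+\frac i{2t}\Da V_\infty$.

\begin{proposition}\label{p:rate}
Let $f\in L^2(X)$ be supported in $\{|x|\le R\}$, with $R\ge1$. Let $t>0$ and $\theta=R^2/t$. Then
\[
\|\mathcal R_tf\|_+\le C\theta^{5/4}\|f\|,\qquad\|(V_t-V_\infty)f\|_+\le C\min(1,\theta)\|f\|.
\]
\end{proposition}

\begin{proof}
By unitarity and Lemma \ref{l:deriv}, the second estimate follows from the first, and the first is trivial for $\theta\ge1/C_1$. So let $\theta<1/C_1$, which implies $t\ge C_1R$. By density we may assume $f\in C_c^\infty(X)$. Put
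\[
F=V_\infty f,\qquad\tau=1/t,\qquad L=C_1R\theta^{-1/6},\qquad\Omega=\Omega_{L/t}.
\]
Since $t=R^2/\theta$ and $L\ge\frac12(R+\theta^{-1/6})$, we have $t^De^{-L/4}\le C\theta^3$. Proposition \ref{p:comp}, with $\eta\to0$, gives
\begin{equation}\label{e:good}
\|V_tf-S_\tau F\|_\Omega\le C\theta^3\|f\|.
\end{equation}
Since $RL/t=C_1\theta^{5/6}$, the estimate \eqref{e:strip} gives $\|S_\tau F\|_{\Omega^c}\le C\theta^{5/4}\|f\|$. Now we use the unitarity of $V_t$, followed by \eqref{e:mass} and \eqref{e:good}:
\[
\|V_tf\|_{\Omega^c}^2=\|f\|^2-\|V_tf\|_\Omega^2\le\|S_\tau F\|_+^2-\|S_\tau F\|_\Omega^2+C\theta^3\|f\|^2\le C\theta^{5/2}\|f\|^2.
\]
Thus $\|V_tf-S_\tau F\|_+\le C\theta^{5/4}\|f\|$, and \eqref{e:taylor} finishes the proof.
\end{proof}

\begin{theorem}\label{t:rate}
{\rm(i)} Let $0\le s\le2$ and $t\ge1$. Then $\|(V_t-V_\infty)f\|_+\le C_st^{-s/2}\|f\|_s$.

{\rm(ii)} For $f\in L^2_2(X)$, one has $t(V_t-V_\infty)f\to-\frac i2\Da V_\infty f$ in $\KK$.

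{\rm(iii)} For every nonzero $f\in L^2(X)$, one has $\liminf_{t\to\infty}t\|(V_t-V_\infty)f\|_+>0$.

{\rm(iv)} For every $s\ge0$ and all large $t$, one has $\|V_t-V_\infty\|_{L^2_s\to\KK}\asymp t^{-\min(s,2)/2}$. For $s=0$ this norm tends to $2$.
\end{theorem}

\begin{proof}
(i) and (ii). The case $s=0$ is trivial. Write $f=\sum f_j$ as in the proof of Lemma \ref{l:deriv}, and put $\theta_j=4^j/t$. For $0<s<2$, Proposition \ref{p:rate} gives
\[
t^{s/2}\|(V_t-V_\infty)f\|_+\le C\sum_j\min(1,\theta_j)\,\theta_j^{-s/2}\|f_j\|_s\le C_s\|f\|_s.
\]
For $s=2$, let $f''$ be the sum of the $f_j$ with $\theta_j>1$. Then $t\|f''\|\le C\|f''\|_2$. We estimate $\mathcal R_tf''$ by unitarity and Lemma \ref{l:deriv}, and the other pieces by Proposition \ref{p:rate}. This gives
\[
t\|\mathcal R_tf\|_+\le C\sum_{\theta_j\le1}\theta_j^{1/4}\|f_j\|_2+C\|f''\|_2.
\]
The right side is at most $C\|f\|_2$. It tends to $0$ as $t\to\infty$, because $\|f_j\|_2\to0$ and $\|f''\|_2\to0$. This proves (ii) and, with Lemma \ref{l:deriv}, the case $s=2$ of (i).

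\smallskip
(iii) Suppose that the lower limit is zero, and put $F=V_\infty f$. For $\phi\in C_c^\infty(X)$, unitarity gives
\[
\big(t(V_t-V_\infty)f,V_t\phi\big)_++\big(F,t(V_t-V_\infty)\phi\big)_+=0.
\]
Letting $t\to\infty$ along a suitable sequence and using (ii), we get $(F,\Da V_\infty\phi)_+=0$. We show that this forces $F=0$.

Put $e_\phi=\gamma\tilde\phi$, so that $V_\infty\phi$ is a constant multiple of $\varpi e_\phi$. By (F3) and (F4), convolution allows us to multiply $\tilde\phi$ by the Fourier transform of any element of $C_c^\infty(\fa)^W$. By density, we may multiply it by any element of $\mathcal S(\fa)^W$. Every smooth $W$-skew function is $\varpi$ times a smooth invariant one. Hence
\begin{equation}\label{e:orth}
\big(F,\Da(ue_\phi)\big)_+=0
\end{equation}
for all skew $u\in C_c^\infty(\fa)$. By radial mollification, \eqref{e:orth} holds for all compactly supported skew $u\in H^2(\fa)$.

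If $u\in C_c^\infty(\fa)$ is skew and $a\in C^\infty(\fa)$, then the skew extension of $(au)|_{\fa_+}$ is such a function. Indeed, it is smooth on each closed chamber, and it is $C^1$ because $u$ vanishes on the walls. So we may replace $u$ by $au$ in \eqref{e:orth}.

Let $\psi$ lie in a $K$-isotypic subspace $E$ of $L^2(B)$. This subspace is finite-dimensional. By (F1) and $K$-equivariance, near each $\lambda\in\fa$ there are functions $\phi_i$ such that the $e_{\phi_i}(\lambda,\cdot)$ form a basis of $E$. A partition of unity then gives $\psi=\sum_ia_i(\lambda)e_{\phi_i}(\lambda,\cdot)$ on the support of $u$, with smooth $a_i$. Therefore $(F,(\Da u)\psi)_+=0$ for all skew $u\in C_c^\infty(\fa)$.

This says that the skew extension of $\lambda\mapsto(F(\lambda,\cdot),\psi)_{L^2(B)}$ is harmonic on $\fa$. It lies in $L^2(\fa)$, so it vanishes. As $\psi$ was arbitrary, $F=0$ and $f=0$.

\smallskip
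(iv) The upper bounds follow from (i), and the lower bound for $s\ge2$ follows from (iii). For the remaining range, fix a nonzero $K$-invariant $\phi\in C_c^\infty(X)$ supported in $\{|x|\le1\}$, and a unit vector $v\in\fa_+$. Put $F_0=V_\infty\phi$ and $Y_t=\sqrt{2\pi t}\,v$. By (F4) there is $\phi_t\in C_c^\infty(X)$, supported in the ball of radius $R=1+\sqrt{2\pi t}$, with
\[
V_\infty\phi_t=F_0\sum_{w\in W}e^{i\ip\cdot{wY_t}}.
\]
By the Riemann--Lebesgue lemma, $\|\phi_t\|^2\to|W|\,\|\phi\|^2$. Since $|Y_t|^2/2t=\pi$ and $Y_t/t\to0$, formula \eqref{e:gal} gives $S_{1/t}V_\infty\phi_t=-V_\infty\phi_t+o(1)$ in $L^2$.

Apply Proposition \ref{p:comp} with $L=C_1R$. Then $t^De^{-L/4}\to0$. Also $\|V_\infty\phi_t\|_{\Omega^c_{L/t}}\to0$, because $L/t\to0$ and $|V_\infty\phi_t|\le|W||F_0|$. It follows that
\[
\|(V_t-V_\infty)\phi_t\|_+\ge(2-o(1))\|\phi_t\|.
\]
Since $\|\phi_t\|_s\le Ct^{s/2}\|\phi_t\|$, the proof is complete.
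\end{proof}

\subsection{Pointwise convergence}\label{s:point}

\begin{theorem}\label{t:point}
Let $f\in\mathcal S(X)$.

{\rm(i)} For all $t\ge1$, $\lambda\in\overline{\fa_+}$ and $b\in B$,
\[
|V_tf(\lambda,b)-V_\infty f(\lambda,b)|\le Ct^{-1}(1+|\lambda|)^D\mathcal N_D(f).
\]

{\rm(ii)} For every $n$, uniformly on compact subsets of $\fa_+\times B$ and for $f$ in bounded subsets of $\mathcal S(X)$,
\[
V_tf=\sum_{l<n}\frac1{l!}\Big(\frac{-i\Da}{2t}\Big)^lV_\infty f+O(t^{-n}).
\]
\end{theorem}

\begin{proof}
(i) We use \eqref{e:exact}, and write $\langle y\rangle=1+|y|$ and $z=z(t\lambda)$. By Lemma \ref{l:cartan}(i) we have $|H+\EE|\le C|y|$, $\rho(\EE)\ge0$ and $|\lambda(\EE)|\le C\langle y\rangle^2/t$. Hence
\[
|\Theta|\le1,\qquad|\Theta-1|\le C\sum_j(z_j+\EE_j)+C\langle y\rangle^2/t.
\]
By \eqref{e:c} and Lemma \ref{l:cartan}(i),
\[
|\beta(\lambda)|(z_j+\EE_j)\le Ct^{-1}P(\lambda)\,\alpha_j(t\lambda)(z_j+\EE_j)\le Ct^{-1}P(\lambda)\langle y\rangle^2.
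\]
Lemma \ref{l:kernel} and the bound $|\nabla\beta|\le CP$ give $|\sigma_t(Z)-\beta(\lambda)|\le Ct^{-1}(1+|\lambda|)^D\langle y\rangle^D$. Altogether,
\[
|\Theta\sigma_t(Z)-\beta(\lambda)|\le Ct^{-1}(1+|\lambda|)^D\langle y\rangle^D.
\]
Replacing $\Theta\sigma_t(Z)$ by $\beta(\lambda)$ in \eqref{e:exact} produces $e^{i\pi r/4}V_\infty f_\eta$. Now let $\eta\to0$.

(ii) Write $f=f'+f''$, where $f'$ is the restriction of $f$ to $\{|x|\le\sqrt t\}$. Then $\mathcal N_D(f'')=O(t^{-n})$ for all $n$. By the estimates just proved and Lemma \ref{l:Psi}, the amplitudes in \eqref{e:exact} and \eqref{e:model} are $O(\langle y\rangle^D)$ for bounded $\lambda$. So $f''$ contributes $O(t^{-n})$ to both integrals.

To $f'$ we apply Proposition \ref{p:comp}, with $R=\sqrt t$ and $L=t\min_j\alpha_j(\lambda)$. Letting $\eta\to0$, we obtain $V_tf=S_{1/t}V_\infty f+O(t^{-n})$. Since $V_\infty f(\cdot,b)$ is bounded in $\mathcal S(\fa)$, Taylor's formula for $S_\tau$ gives the expansion.
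\end{proof}

The translates $f^g$, with $g$ in a compact set, form a bounded subset of $\mathcal S(X)$. By Section \ref{s:qgt} and the convergence of the rescaled canonical forms \cite[\S3.3]{FHMN}, Theorem \ref{t:point} therefore also gives the compact-open convergence of \cite[Thm.~B]{FHMN}, with $U_t$ in place of $U_t^\epsilon$.

Finally, pointwise convergence does not extend to $L^2(X)$. The example adapts the traveling wave packet of Dahlberg and Kenig \cite{DK82}.

\begin{proposition}\label{p:ae}
There is $f\in L^2(X)$ such that $\sup_{n\in\mathbb N}|V_nf|=\infty$ on a subset of $\fa_+\times B$ of positive measure.
\end{proposition}

\begin{proof}
Let $F_0$ and $v$ be as in the proof of Theorem \ref{t:rate}(iv), and choose $\lambda_0\in\fa_+$ with $F_0(\lambda_0)\ne0$. Choose $\psi\in\mathcal S(\mathbb R)$ with $\psi(0)=1$ and $\hat\psi$ supported in $[-1,1]$. For $T\ge1$ put
\[
u_w(\lambda)=F_0(\lambda)\,\psi\big(\sqrt T\ip{w\lambda-\lambda_0}v\big),\qquad V_\infty f_T=\sum_{w\in W}e^{-iT\ip{w\lambda}v}u_w.
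\]
By (F4), this defines $f_T\in C_c^\infty(X)$ supported in $\{|x|\le3T\}$, and $\|f_T\|=O(T^{-1/4})$. The Fourier transform of $\Da u_w$ has $L^1$ norm $O(T)$. Hence $S_\tau u_w=u_w+O(\tau T)$ uniformly.

Fix a small $\kappa>0$ and let $E=\{\lambda:|\lambda-\lambda_0-\kappa v|<\kappa/2\}$. For $\lambda\in E$ choose $n=\lceil T/\ip{\lambda-\lambda_0}v\rceil$. Then $T/n=\ip{\lambda-\lambda_0}v+O(1/T)$ and $T/n\le2\kappa$. By \eqref{e:gal}, the term of $S_{1/n}V_\infty f_T(\lambda)$ indexed by $w$ has modulus
\[
\big|F_0\big(\lambda-\tfrac Tnw^{-1}v\big)\big|\,\big|\psi\big(\sqrt T\ip{w\lambda-\lambda}v+o(1)\big)\big|+O(\kappa)\qquad(T\to\infty).
\]
For $w=1$ this is $|F_0(\lambda_0)|+O(\kappa)+o(1)$. For $w\ne1$ it is $O(\kappa)+o(1)$, because $\ip{w\lambda-\lambda}v$ is negative and bounded away from $0$ on $E$.

For small $\kappa$, Proposition \ref{p:comp} applies at $\lambda$ with $R=3T$, $t=n$ and $L=C_1R$. Hence $\sup_n|V_nf_T|\ge|F_0(\lambda_0)|/2$ on $E\times B$ for large $T$, although $f_T\to0$ in $L^2(X)$.

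If $\sup_n|V_nf|$ were finite almost everywhere on $E\times B$ for every $f\in L^2(X)$, then by Banach's continuity principle \cite[Ch.~1]{Gar70} it would tend to $0$ in measure as $f\to0$. This is a contradiction.
\end{proof}

\end{document}
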